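\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lmm}[defi]{Lemma}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Mg}{\mathcal{M}_g}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}

\title{Upper bounds and a range of concentration for the top weight cohomology of the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Betti numbers of Kontsevich's commutative graph complex near both ends of its range of degrees. The top weight cohomology of $\Mg$ lies in degrees between $3g-3$ and $4g-6$, and for even $g$ it is known to grow superexponentially. We show that this growth takes place at a linear distance from both ends: for large even $g$, all but an exponentially small fraction of the top weight cohomology lies in degrees between $(3+\frac1{60})g$ and $(4-\frac1{19})g$. The main tool is a resolution of the graph complex by rooted core subgraphs.
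\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In this paper, we investigate the degrees in which the top weight cohomology of the moduli space of curves $\Mg$ is located. By a theorem of Chan, Galatius and Payne~\cite{CGP1}, this cohomology is computed by the commutative graph complex of Kontsevich~\cite{Kon}. We grade this complex by the \textit{excess} $k$ of a graph, which is the sum of the numbers $|v|-3$ over its vertices, and we write $b_k(g)$ for its Betti numbers in genus $g$. One then has
$$
b_k(g)=\dim \Gr^W_{6g-6}H^{3g-3+k}(\Mg;\QQ).
$$
These numbers vanish unless $0\leq k\leq g-3$, see~\cite{Wil}.

Both ends of this range have an interpretation of their own. For $k=0$, one gets the space of trivalent graphs modulo the IHX relation. For $k=g-3$, one gets the weight $g$ part of the Grothendieck--Teichm\"uller Lie algebra~\cite{Wil}, which grows at least exponentially by a theorem of Brown~\cite{Bro}. Further classes are obtained in~\cite{KWZ}, and the low genera have been computed by machine~\cite{BW}. But the total amount of cohomology is much larger than exponential. Starting from a formula for the Euler characteristic (see~\cite{WZ,CFGP}), Borinsky~\cite{Bor} proved that
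\begin{equation}\label{eq:euler}
\Big|\sum_k(-1)^kb_k(g)\Big|=\Big(\frac{(1+o(1))\,g}{2\pi e}\Big)^{g}\qquad\text{as $g\to\infty$ through even values.}
\end{equation}

An Euler characteristic says almost nothing about degrees, and it is an open problem to locate the classes whose existence follows from~\eqref{eq:euler}. It does not help to count the generators of the complex, since there are already $((\frac{3}{2e}+o(1))g)^g$ trivalent graphs of genus $g$. For the closely related spaces of chord diagrams, the estimates of Stoimenow~\cite{Sto} and Zagier~\cite{Zag} also stay exponentially above the right-hand side of~\eqref{eq:euler}. We know of no published estimate which prevents almost all the classes from lying in the single degree $k=0$.

Our aim is to decide whether these classes can lie near one of the two ends. We show that they cannot. More precisely, we establish the following results.

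\begin{itemize}[leftmargin=10pt, itemsep=5pt]
\item[$\blacktriangleright$] Section~\ref{ss:small}: There is an absolute constant $C$ such that, for all $g\geq 2$ and $k\geq 0$, one has
$$
b_k(g)\leq \Big(C\Big(k+\frac{g}{\log g}\Big)\Big)^{g}.
$$
Moreover, for large $g$, the sum of the $b_k(g)$ over $k\leq \frac{g}{60}+3$ is at most $(g/19)^g$.

\item[$\blacktriangleright$] Section~\ref{ss:large}: For $0\leq k\leq g-3$, one has $b_k(g)\leq (g-k-1)^g$. This is a short consequence of the work of Lambrechts and Turchin~\cite{LT}, and we claim little novelty for it.

\item[$\blacktriangleright$] Section~\ref{ss:location}: For large even $g$, all but a fraction at most $0.9^{\,g}$ of the top weight cohomology of $\Mg$ lies in the degrees $i$ such that
$$
\Big(3+\frac1{60}\Big)g<i<\Big(4-\frac1{19}\Big)g.
$$
\end{itemize}
This falls short of a complete solution of the location problem. The remaining interval is wide, and we do not know where the classes lie inside it. Our upper bounds hold for odd $g$ too, but in that case the Euler characteristic is too small to turn them into a statement about proportions.

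The first estimate is the main part of the work. We attach a leg to each graph and we resolve the graph complex by the poset of \textit{rooted cores}, which are the connected subgraphs that contain this leg, contain a cycle, and have no dangling tree. Marking a core of genus $r$ costs $r-1$ in homological degree. Once a core is marked, the rest of the graph can slide along it, and each attaching point contributes only a vector space of dimension $r$. We repeat the process in the rest of the graph until only trees are left. Suppose that this takes $p$ cores of total genus $R$. Then, up to an exponential factor, the outcome is specified by $g-p$ choices among $R$ possibilities, and in degree $k$ one has $R\leq k+p+1$. So either $R$ is small or many choices are saved. It is essential that each core is tied to an earlier one, as otherwise the order of the cores would cost a factor $p!$ and cancel the saving.

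Several ingredients have precedents. Flags of core subgraphs describe the bordification of Outer space of Bestvina and Feighn~\cite{BF}, and the homotopy type of posets of unrooted cores is determined by Br\"uck and Gupta~\cite{BG}. Our resolution is modelled on the Whitney homology of a geometric lattice~\cite{Bjo}. The computation with points sliding along a graph is a form of the Poincar\'e--Birkhoff--Witt theorem for Jacobi diagrams~\cite{BN}, and it is used for graph complexes with legs in~\cite{TW,BCGY}. What we add is the rooted resolution, its iteration, and the count that results from it.

\vspace{5pt}
\noindent\textbf{Organization of the paper:} The first section contains the definition of the graph complexes with legs and with coefficients, together with the known results that we use. In the second section, we construct the resolution by rooted cores and we deduce a recursive inequality for graph homology. In the third section, we iterate this inequality and we obtain the bound in small excess. The fourth section gives the bound in large excess and the application to $\Mg$. The homology of the poset of rooted cores is computed in the appendix.

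\vspace{5pt}
\noindent\textbf{Notation:} Vector spaces and homology groups are over $\QQ$, and logarithms are natural. We write $[n]=\{1,\ldots,n\}$ and we denote by $\Sigma_n$ the symmetric group. Graphs are finite and may have loops, multiple edges and legs. A leg is an unpaired half-edge. It is not an element of the set of edges $E(\Gamma)$, but it is counted in the valence $|v|$ of its vertex. The genus of a connected graph is its first Betti number. For a graded space $A$, we denote by $A[j]$ the same space with degrees raised by $j$.

\section{Graph complexes with legs and coefficients}

In this section, we define the complexes $G(g,L;A)$ and we recall their relation to $\Mg$. We then reduce our problem to graphs with one leg.

\subsection{Definitions and known results}

\noindent\textit{$\bullet$ Graphs and splittings.} Let $g\geq 0$ and let $L$ be a finite set with $2g-2+|L|>0$. A \textit{$(g,L)$-graph} is a connected graph $\Gamma$ of genus $g$ whose legs are labelled bijectively by $L$ and whose vertices have valence at least $3$. Its excess is
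$$
\ex(\Gamma)=\sum_v\big(|v|-3\big)=3g-3+|L|-|E(\Gamma)|.
$$
A \textit{splitting} of $\Gamma$ consists of a vertex together with an unordered partition of its half-edges into two sets, each of size at least $2$. We call these sets the \textit{sides}. Joining the two sides by a new edge $e$ gives a $(g,L)$-graph $\Gamma'$ of excess $\ex(\Gamma)-1$ and a map $c\colon\Gamma'\to\Gamma$ which collapses $e$.

\vspace{5pt}
\noindent\textit{$\bullet$ Coefficient systems.} Consider the category of $(g,L)$-graphs whose morphisms are the composites of isomorphisms and of collapses of edges other than loops. A \textit{coefficient system} is a contravariant functor $A$ from this category to finite dimensional vector spaces. We set
$$
G_k(g,L;A)=\bigoplus_{[\Gamma],\ \ex(\Gamma)=k}\big(A(\Gamma)\otimes\det\QQ^{E(\Gamma)}\big)_{\Aut(\Gamma)},
\qquad
\partial[\Gamma,a,\omega]=\sum_{\text{splittings}}[\Gamma',c^*a,e\wedge\omega].
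$$
This chain complex is an exact functor of $A$. We denote its homology by $H_k(g,L;A)$, and we omit $A$ when it is the constant system $\QQ$. For $g\geq2$, we set $b_k(g)=\dim H_k(g,\emptyset)$.

\begin{thm}[{\cite{CGP1}, \cite[Theorem~1.1]{CGP2}}]\label{th:cgp}
For $g\geq 2$, one has $b_k(g)=\dim \Gr^W_{6g-6}H^{3g-3+k}(\Mg;\QQ)$.
\end{thm}

Indeed, the first reference identifies this graded piece with the reduced homology of the tropical moduli space $\Delta_g$ in dimension $3g-4-k$. The second one shows that the locus $\Delta_g^w$ of tropical curves with a vertex of positive weight is contractible. Our complex $G(g,\emptyset)$ is the cellular cochain complex of the pair $(\Delta_g,\Delta_g^w)$.

\vspace{5pt}
\noindent\textit{$\bullet$ Colored legs.} From now on, we distinguish one leg $\ell$, called the \textit{root}. We allow one graph without vertices, the \textit{strut}, by letting $H_*(0,L)=\QQ$ in degree $0$ when $|L|=2$. For a finite dimensional $\mathbb{Z}/2$-graded vector space $V$ and an integer $N\geq1$, we define the graded vector space
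\begin{equation}\label{eq:colored}
\calH^N(V)=\bigoplus_{g+n=N}\Big(H_*\big(g,\{\ell\}\sqcup[n]\big)\otimes V^{\otimes n}\Big)_{\Sigma_n},
\qquad\qquad
\calH(V)=\bigoplus_{N\geq1}\calH^N(V).
\end{equation}
The parity of $V$ only enters through the signs in the action of $\Sigma_n$ on $V^{\otimes n}$. The \textit{degree} of an element always means its excess, and we call $N$ its \textit{weight}. Note that $\calH^g(0)=H_*(g,\{\ell\})$.

For $n\geq2$, the homology $H_*(0,\{\ell\}\sqcup[n])$ of the complex of trees is concentrated in degree $0$. Up to the sign character, it is the $\Sigma_n$-module $\mathrm{Lie}(n)$, see~\cite{GK,RW}. It is therefore a quotient of the regular representation. Consequently, the summand $g=0$ of $\calH^N(V)$ is concentrated in degree $0$ and has dimension at most $(\dim V)^N$.

\subsection{Adding a leg}

The following transfer is known, see~\cite{CGP2,TW}. We include the proof in order to fix the degrees.

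\begin{lmm}\label{l:transfer}
For $g\geq 2$, one has $b_k(g)\leq\dim H_{k+1}(g,\{\ell\})$.
\end{lmm}

\begin{proof}
Let $\iota\colon G_k(g,\emptyset)\to G_{k+1}(g,\{\ell\})$ be the sum over all ways of attaching $\ell$ to a vertex. The terms of $\partial\iota(\Gamma)$ which are not terms of $\iota\partial(\Gamma)$ are those in which $\ell$ is attached to the middle of an edge of $\Gamma$. Each edge gives two such terms, one from each of its half-edges. They differ by the transposition of the two halves of the edge, so they cancel. Hence $\iota$ is a chain map.

In the other direction, suppose that $\ell$ is attached to a vertex having $m$ other half-edges. Let $\pi$ delete $\ell$ and multiply by $m-2$, the result being zero when $m=2$. If a vertex of valence $m$ splits into vertices of valences $m_1$ and $m_2$, then $(m_1-2)+(m_2-2)=m-2$. Hence $\pi$ is a chain map. Finally, $\pi\iota$ is the multiplication by $\sum_v(|v|-2)=2g-2\neq0$.
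\end{proof}

\section{The resolution by rooted cores}

Throughout this section, we assume that $g\geq1$ and $\ell\in L$. We first replace the constant coefficient system by the chains on a contractible poset of subgraphs. We then bound the homology of each layer of this resolution in terms of graph homology of smaller weight.

\subsection{The poset of rooted cores}

\begin{defi}
A \textit{rooted core} of a $(g,L)$-graph $\Gamma$ is a connected subgraph $H$ of positive genus, which contains $\ell$ and no other leg, and each of whose vertices carries at least two half-edges of $H$. We denote by $P(\Gamma)$ the poset of rooted cores, ordered by inclusion.
\end{defi}

The poset $P(\Gamma)$ is non-empty, because one can join $\ell$ to a cycle by a path. It is closed under unions, so it has a largest element. If $H\subsetneq H'$ are rooted cores, then $H'/H$ has an edge and has no univalent vertex other than the image of $H$. Therefore it contains a cycle, and the genus of $H'$ is larger than that of $H$.

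\vspace{5pt}
\noindent\textit{$\bullet$ The reduced graph.} Let $\calK_r$ be a set of representatives for the isomorphism classes of $(r,\{\ell\})$-graphs. A graph $K\in\calK_r$ has at most $2r-1$ vertices and at most $3r-2$ edges. We refer to its edges and to its leg as its \textit{strands}. The largest rooted core of $K$ is $K$ itself, and we set
$$
P(K)^\circ=P(K)\setminus\{K\},\qquad\qquad W(K)=\widetilde H_{r-2}\big(P(K)^\circ\big).
$$
For $r=1$, the poset $P(K)^\circ$ is empty and $W(K)=\QQ$. The next statement is proved in Appendix~\ref{s:app}.

\begin{pro}\label{p:spherical}
For $K\in\calK_r$, the reduced homology of $P(K)^\circ$ is concentrated in degree $r-2$, and $\dim W(K)\leq 8^r$.
\end{pro}

Let $H$ be a rooted core of $\Gamma$ of genus $r$. By erasing the vertices which carry exactly two half-edges of $H$, we get an $(r,\{\ell\})$-graph $\overline H$. A rooted core contained in $H$ is a union of strands of $\overline H$. Thus the poset of rooted cores of $\Gamma$ strictly contained in $H$ is identified with $P(\overline H)^\circ$.

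\vspace{5pt}
\noindent\textit{$\bullet$ Functoriality.} Let $c\colon\Gamma'\to\Gamma$ be a morphism and let $H\in P(\Gamma)$. We lift the half-edges of $H$ to $\Gamma'$. For each vertex $v$ of $H$, we add the smallest subtree of $c^{-1}(v)$ which connects the lifted half-edges. The result is a rooted core $c^*H$ with the same genus as $H$. This makes $P$ into a contravariant functor with values in posets and injective order preserving maps. For a single splitting, the new edge belongs to $c^*H$ exactly when both sides contain a half-edge of $H$. We obtain coefficient systems
$$
A_r(\Gamma)=\bigoplus_{\substack{H\in P(\Gamma)\\ H\text{ of genus }r}}W(\overline H),\qquad 1\leq r\leq g.
$$

\begin{pro}\label{p:resolution}
As a representation of the group of permutations of $L\setminus\{\ell\}$, the space $H_k(g,L)$ is isomorphic to a subquotient of $\bigoplus_{r=1}^gH_{k-r+1}(g,L;A_r)$.
\end{pro}

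\begin{proof}
Let $C_j(\Gamma)$ be the vector space with basis the chains $H_0\subsetneq\cdots\subsetneq H_j$ of $P(\Gamma)$. Since $P(\Gamma)$ has a largest element, $C_\bullet$ is a resolution of the constant coefficient system. Hence the total complex of $G(g,L;C_\bullet)$ has homology $H_*(g,L)$.

We filter $C_\bullet$ by the genus of $H_j$. The faces do not increase this genus, and the maps $c^*$ preserve it. The layer of genus $r$ has the value
$$
\bigoplus_{H\text{ of genus }r}\widetilde C_{\bullet-1}\big(P(\overline H)^\circ\big)
$$
on $\Gamma$. By Proposition~\ref{p:spherical}, its homology is $A_r(\Gamma)$, placed in degree $r-1$. So the corresponding layer of the total complex has homology $H_*(g,L;A_r)[r-1]$. The filtration is finite and equivariant, and the result follows. (The spectral sequence gives a filtration with subquotients of the stated kind, and this filtration splits equivariantly over $\QQ$.)
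\end{proof}

\subsection{The recursive inequality}

For a space $B$ with a degree and a weight, we denote by $T(B)$ its tensor algebra, in which degrees and weights are added. A superscript indicates the component of a given weight.

\begin{pro}\label{p:recursion}
For each $r\geq1$ and $K\in\calK_r$, there is a $\mathbb{Z}/2$-graded space $U_K$ of dimension $r$ with the following property. For every $V$ and every $N\geq1$, the dimension of $\calH^N(V)$ in each degree is at most the dimension in that degree of
\begin{equation}\label{eq:recursion}
V^{\otimes N}\ \oplus\ \bigoplus_{r=1}^N\ \bigoplus_{K\in\calK_r}W(K)\otimes\Big(T\big(\calH(V\oplus U_K)\big)^{\otimes r}\Big)^{N-r}\,\big[r-1+\ex(K)\big],
\end{equation}
where $V^{\otimes N}$ and $W(K)$ are placed in degree $0$.
\end{pro}

\begin{proof}
The summand $V^{\otimes N}$ accounts for the term $g=0$ of~\eqref{eq:colored}. For the terms with $g\geq1$, we put $L=\{\ell\}\sqcup[n]$. According to Proposition~\ref{p:resolution}, we have to bound the homology of $G(g,L;A_r)$. This complex is generated by pairs $(\Gamma,H)$ equipped with an element of $W(\overline H)$ and with an orientation.

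\vspace{5pt}
\noindent\textbf{The filtration.} Let $M$ be the set of half-edges of $\Gamma$ which are based at a vertex of $H$ and do not belong to $H$. There are four types of splittings.
\begin{enumerate}[label=(\alph*)]
\item The vertex is not in $H$.
\item The vertex is in $H$ and one side contains exactly one half-edge of $H$.
\item The vertex is in $H$ and one side contains no half-edge of $H$.
\item The vertex is in $H$ and each side contains at least two half-edges of $H$.
\end{enumerate}
These cases exclude each other, since a vertex of $H$ carries at least two half-edges of $H$. Types (a) and (b) change neither $\overline H$ nor $|M|$, and they act by the identity on $W(\overline H)$. Type (c) preserves $\overline H$ and decreases $|M|$, because at least two elements of $M$ are replaced by one half of the new edge. Type (d) preserves $|M|$ and adds an edge to $\overline H$. We filter the complex by the integer $|E(\overline H)|-|M|$. In the associated graded complex, only the splittings of types (a) and (b) remain.

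\vspace{5pt}
\noindent\textbf{Description of the graded complex.} Put $K=\overline H$. By deleting $H$ from $\Gamma$, we get a possibly empty graph $Q$ whose legs are labelled by $M\sqcup[n]$. We call it the \textit{remainder}. A component of $Q$ is either a graph with vertices of valence at least $3$, or a strut. The struts come from the edges with both halves in $M$ and from the legs of $[n]$ which are attached directly to $H$. Since $\Gamma$ is connected, every component has a leg in $M$. If the components $Q_j$ have genus $g_j$ and have $n_j+1$ legs in total, then
\begin{equation}\label{eq:weight}
g+n=r+\sum_j\,(g_j+n_j).
\end{equation}

Let $X_K$ be the geometric realization of $K$ in which every strand has length one and the free end of $\ell$ is removed. The product $X_K^M$ is a union of open cells. A cell $\sigma$ specifies which coordinates lie at which vertex and, for each strand, the weak order of the coordinates that lie in its interior. The pair $(\Gamma,H)$ determines such a cell, which tells where the elements of $M$ are attached. Conversely, any choice of $K$, $M$, $Q$ and $\sigma$ of total genus $g$ can be glued into a pair $(\Gamma,H)$. These constructions are inverse equivalences of groupoids, and one has
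\begin{equation}\label{eq:excess}\ex(\Gamma)=\ex(K)+\ex(Q)+|M|-\dim\sigma.
\end{equation}

The coordinates cut the strands of $K$ into segments, which are the edges of $H$ and its leg. The lengths of these segments identify $\sigma$ with a product of open simplices, one for each strand. This gives an isomorphism
$$
\det\QQ^{E(H)}\cong \mathrm{or}(\sigma)\otimes\det\QQ^{E(K)},
$$
where $\mathrm{or}(\sigma)$ is the orientation line of $\sigma$. A facet of $\sigma$ in $X_K^M$ is obtained by shrinking an edge of $H$ which is not a whole strand. Such collapses are exactly the inverses of the splittings of type (b). The incidence signs agree with those of $\partial$, as both are given by exterior multiplication with that edge. Therefore the splittings of type (b) form the coboundary of the compactly supported cellular cochain complex $C^*_c(X_K^M)$.

The splittings of type (a) form the differential of the complex $\mathcal{Q}_m$ spanned by the remainders with $M=[m]$, where a remainder is oriented by the edges of $\Gamma$ outside $H$. Thus the associated graded complex is
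$$
\bigoplus_{K\in\calK_r}\ \bigoplus_{m\geq0}\Big(W(K)\otimes\det\QQ^{E(K)}\otimes C_c^*(X_K^m)\otimes\mathcal{Q}_m\Big)_{\Aut(K)\times\Sigma_m},
$$
where only the remainders giving total genus $g$ are retained.

\vspace{5pt}
\noindent\textbf{The homology of the graded complex.} The space $X_K$ is connected and not compact, and its compactly supported Euler characteristic is $-r$. Hence $H_c^*(X_K)$ is concentrated in degree $1$, and $U_K:=H_c^1(X_K)$ has dimension $r$. By the K\"unneth formula, $H_c^*(X_K^m)=U_K^{\otimes m}$ is concentrated in degree $m$. In view of~\eqref{eq:excess}, the homology of the graded complex is
\begin{equation}\label{eq:graded}
\bigoplus_{K\in\calK_r}\ \bigoplus_{m\geq0}\Big(W(K)\otimes\det\QQ^{E(K)}\otimes U_K^{\otimes m}\otimes H_*(\mathcal{Q}_m)\Big)_{\Aut(K)\times\Sigma_m}\big[\ex(K)\big].
\end{equation}
Moreover, the components of a remainder are distinguished by their legs. So $H_*(\mathcal{Q}_m)$ is a direct sum, over partitions of $[m]\sqcup[n]$, of tensor products of the homology groups of the components.

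\vspace{5pt}
\noindent\textbf{Coloring the legs.} We now apply the exact functor $(-\otimes V^{\otimes n})_{\Sigma_n}$ to~\eqref{eq:graded} and we sum over $g+n=N$. We also omit the coinvariants under $\Aut(K)$, which can only increase the dimension. The resulting summand of index $K$ is spanned by elements
$$
w\otimes x_1\cdots x_s,\qquad w\in W(K),
$$
where $x_j$ is a homology class of a single component whose legs in $M$ are decorated by $U_K$ and whose other legs are decorated by $V$. A permutation of the $x_j$ changes such an element at most by a sign.

Consider a component with vertices. A permutation of its legs in $M$ acts on the homology of the component and permutes the corresponding factors of $U_K^{\otimes m}$. In addition, it contributes a Koszul sign from $U_K^{\otimes m}$ and a sign from the orientation of the edges containing these legs. We give $U_K$ the parity that records the product of these two signs. Then $x_j$ lies in the image of
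$$
\Big(H_*\big(g_j,[n_j+1]\big)\otimes(V\oplus U_K)^{\otimes(n_j+1)}\Big)_{\Sigma_{n_j+1}}.
$$
At least one leg of $x_j$ is decorated by $U_K$, and we may take it as the root. It follows that $x_j$ lies in the image of $U_K\otimes\calH^{g_j+n_j}(V\oplus U_K)$. The same is true for a strut, since $\calH^1(V\oplus U_K)$ contains $V\oplus U_K$.

Finally, we choose a basis $u_1,\ldots,u_r$ of $U_K$ and we sort the $x_j$ according to the basis element which decorates their root. This shows that the products $x_1\cdots x_s$ span a quotient of a subspace of $T(\calH(V\oplus U_K))^{\otimes r}$. By~\eqref{eq:weight}, this subspace lies in weight $N-r$. Adding the shift $r-1$ of Proposition~\ref{p:resolution}, we obtain~\eqref{eq:recursion}.
\end{proof}

\section{The Betti numbers in small excess}

In this section, we iterate Proposition~\ref{p:recursion}. The outcome is an injection from a basis of graph homology into a set of combinatorial codes. We count these codes and we derive the bound in small excess.

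\subsection{Codes}

We fix a basis of each space $W(K)$.

\begin{defi}
A \textit{code in $h$ colors} is defined recursively as one of the following objects:
\begin{itemize}[leftmargin=12pt]
\item[$\blacktriangleright$] a \textit{word}, which is a non-empty finite sequence of elements of $[h]$;
\item[$\blacktriangleright$] a \textit{block} $(K,w;\Lambda_1,\ldots,\Lambda_r)$, where $r\geq1$, $K\in\calK_r$, $w$ is a basis element of $W(K)$, and each $\Lambda_i$ is a possibly empty finite sequence of codes in $h+r$ colors. We call $r$ the genus of the block.
\end{itemize}
Given a code, we consider all the words and blocks which occur in it at any depth. We denote by $m$ the total length of the words, by $p$ the number of blocks and by $R$ the sum of their genera. The \textit{weight} of the code is $R+m$ and its \textit{defect} is $R-p$.
\end{defi}

\begin{pro}\label{p:codes}
The space $\calH^N(V)$ has a homogeneous basis which injects into the set of codes of weight $N$ in $\dim V$ colors, in such a way that an element of degree $k$ is sent to a code of defect at most $k$.
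\end{pro}

\begin{proof}
We argue by induction on $N$, for all $V$ at once. Let us first label a basis of~\eqref{eq:recursion}. The monomial basis of $V^{\otimes N}$ is labelled by the words of length $N$, which have defect $0$. The other summands only involve the spaces $\calH^{N'}(V\oplus U_K)$ with $N'\leq N-r<N$. By induction, their monomial bases are labelled injectively by blocks of weight $N$. If the factors of a monomial have degrees $k_j$, then its degree is $r-1+\ex(K)+\sum_jk_j$. This is at least the defect of its label, because $\ex(K)\geq0$.

In each degree, Proposition~\ref{p:recursion} allows us to inject a basis of $\calH^N(V)$ into this basis of~\eqref{eq:recursion}. The composite labelling has the required property.
\end{proof}

\subsection{Counting the codes}

\begin{pro}\label{p:count}
For $1\leq p\leq R\leq g$, the number of codes of weight $g$ in $0$ colors having $p$ blocks of total genus $R$ is at most
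$$
\Big(\frac52\Big)^g\,e^{13R}\,R^{\,g-p}.
$$
\end{pro}

The \textit{shape} of a code is obtained by replacing each word by its length and each pair $(K,w)$ by the genus of $K$. We count the shapes and their decorations separately.

\begin{lmm}\label{l:shapes}
There are at most $(5/2)^m\,52^R$ shapes with given values of $m$ and $R$.
\end{lmm}

\begin{proof}
Let $\Phi_d$ be the sum of $(2/5)^m\,52^{-R}$ over all shapes in which blocks are nested to depth at most $d$. The words contribute $\Phi_0=\sum_{j\geq1}(2/5)^j=2/3$. If $\Phi_d\leq3/4$, then
$$
\Phi_{d+1}=\frac23+\sum_{r\geq1}\Big(\frac{1}{52\,(1-\Phi_d)}\Big)^r\leq\frac23+\sum_{r\geq1}13^{-r}=\frac34.
$$
Hence the sum over all shapes is less than $1$, and the statement follows.
\end{proof}

\begin{lmm}\label{l:blocks}
One has $\sum_{K\in\calK_r}\dim W(K)\leq(2^{13}r)^r$.
\end{lmm}

\begin{proof}
Given $K\in\calK_r$, we choose a spanning tree and we root it at the vertex of $\ell$. We replace each of the $r$ other edges by a new leaf attached to one of its two ends, and we choose a planar structure. The result is a planar rooted tree with $t\leq 3r-1$ vertices. The graph $K$ is recovered from this tree, from the set of new leaves, and from the other end of each of the $r$ removed edges. Since $K$ has fewer than $2r$ vertices, we get
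$$
|\calK_r|\leq\sum_{t\leq3r-1}4^{t-1}\,2^t\,(2r)^r\leq 8^{3r}(2r)^r=(2^{10}r)^r.
$$
We conclude with the bound $\dim W(K)\leq8^r$ of Proposition~\ref{p:spherical}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:count}]
Here $m=g-R$. We fix a shape whose blocks have genera $r_1,\ldots,r_p$. The number of colors available for a word is the sum of the genera of the blocks which contain it, so it is at most $R$. Thus there are at most $R^{g-R}$ ways to choose the words. By Lemma~\ref{l:blocks} and the inequality $r_i^{r_i}\leq 2^{r_i}R^{\,r_i-1}$, there are at most $2^{14R}R^{R-p}$ ways to choose the pairs $(K,w)$. Together with Lemma~\ref{l:shapes}, this gives the bound
$$
\Big(\frac52\Big)^{g}\Big(\frac25\cdot52\cdot2^{14}\Big)^R R^{\,g-p}.
$$
Finally, one has $\frac25\cdot52\cdot2^{14}<340788<e^{13}$.
\end{proof}

\subsection{The upper bounds}\label{ss:small}

\begin{thm}\label{th:small}
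(a) There is a constant $C$ such that $b_k(g)\leq\big(C(k+g/\log g)\big)^g$ for all $g\geq2$ and $k\geq0$.

(b) For all sufficiently large $g$, one has $\sum_{k\leq g/60+3}b_k(g)\leq(g/19)^g$.
\end{thm}

\begin{proof}
By Lemma~\ref{l:transfer}, the number $b_k(g)$ is at most the dimension of $\calH^g(0)$ in degree $k+1$. A code in $0$ colors is not a word, so it has at least one block. Propositions~\ref{p:codes} and~\ref{p:count} therefore give
\begin{equation}\label{eq:master}
b_k(g)\leq\Big(\frac52\Big)^g\sum_{\substack{1\leq p\leq R\leq g\\ R\leq k+p+1}}e^{13R}\,R^{\,g-p}.
\end{equation}
The sum has at most $g^2$ terms.

\vspace{5pt}
\noindent\textbf{Proof of (a).} Put $u=k+1+g/\log g$. It is enough to show that $R^{\,g-p}\leq(2u)^g$ for every term of~\eqref{eq:master}. If $p\leq u$, this holds because $R\leq 2u$. If $p>u$, then $R\leq2p$ and
$$
R^{\,g-p}\leq(2u)^g\,(p/u)^g\,p^{-p}.
$$
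The inequality $\log x\leq x/e$ gives $(p/u)^g\leq\exp(gp/eu)\leq g^{p/e}$. On the other hand, one has $p>g/\log g\geq\sqrt g$, so that $p^p\geq g^{p/2}$. Hence $(p/u)^g\,p^{-p}\leq1$.

\vspace{5pt}
\noindent\textbf{Proof of (b).} Let $k\leq g/60+3$. The terms with $p>g/\sqrt{\log g}$ contribute at most
$$
g^2\Big(\frac52\,e^{13}\Big)^g g^{\,g}\exp\big(-g\sqrt{\log g}\,\big)=(o(g))^g.
$$
In the other terms, one has $R\leq(\frac1{60}+o(1))g$. So they contribute at most
$$
\Big(\Big(\frac52\cdot\frac{e^{13/60}}{60}+o(1)\Big)g\Big)^g.
$$
These estimates are uniform in $k$. Since $\frac52\cdot e^{13/60}/60<0.0518<\frac1{19}$, the statement follows by summing over $k$.
\end{proof}

\section{The Betti numbers in large excess and the top weight cohomology}

We now treat the other end of the range, by comparison with the homotopy groups of configuration spaces. We then combine the two bounds with the asymptotics of the Euler characteristic.

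\subsection{The upper bound in large excess}\label{ss:large}

Fix an even integer $d\geq4$. Let $\mathfrak{p}_N$ be the rational homotopy Lie algebra of the configuration space of $N$ points in $\mathbb{R}^d$. It is generated in degree $d-2$, so it is graded by bracket length. The Lie algebras $\mathfrak{p}_N$ form a cosimplicial object whose codegeneracies forget a point~\cite{Sin}. Its normalized cochain complex is the first page of the homotopy spectral sequence for the space of long knots in $\mathbb{R}^d$ modulo immersions.

\begin{thm}[{\cite{LT}, see also~\cite{AT}}]\label{th:lt}
The part of bracket length $w$ of the normalized cochain complex of $\mathfrak{p}_\bullet$ is quasi-isomorphic to the direct sum, over $g+h=w+1$ and $h\geq1$, of the complexes of connected graphs of genus $g$ with $h$ unlabelled legs, oriented according to the parity of $d$. The cosimplicial degree $N$ corresponds to the excess $w+1-N$.
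\end{thm}

In these references, the comparison is expressed in terms of the total degree, which is $w(d-2)+1-N$ on one side and $w(d-3)+\ex(\Gamma)$ on the other. Since $d$ is even, the summand $h=1$ is our complex $G(w,\{\ell\})$.

\begin{cor}\label{c:large}
For $0\leq k\leq g-3$, one has $b_k(g)\leq(g-k-1)^g$.
\end{cor}

\begin{proof}
By Lemma~\ref{l:transfer} and Theorem~\ref{th:lt}, the number $b_k(g)$ is at most the dimension of the space of normalized cochains of bracket length $g$ and of cosimplicial degree $N=g-k$. This space lies in the kernel of the map $\mathfrak{p}_N\to\mathfrak{p}_{N-1}$ which forgets the last point. The Fadell--Neuwirth fibration has a section and its fiber is a wedge of $N-1$ spheres. So this kernel is a free graded Lie algebra on $N-1$ generators. It embeds in the tensor algebra, and its part of length $g$ has dimension at most $(N-1)^g$.
\end{proof}

\subsection{The location of the top weight cohomology}\label{ss:location}

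Let $I_g$ be the set of integers $i$ such that $(3+\frac1{60})g<i<(4-\frac1{19})g$. We abbreviate $\dim\Gr^W_{6g-6}H^i(\Mg;\QQ)$ to $t_i(g)$.

\begin{thm}\label{th:main}
For all sufficiently large $g$, one has
$$
\sum_{i\notin I_g}t_i(g)\leq2\,\Big(\frac g{19}\Big)^g.
$$
For all sufficiently large even $g$, one has
$$
\sum_{i\notin I_g}t_i(g)\leq 0.9^{\,g}\sum_i t_i(g)
\qquad\text{and}\qquad
\max_{i\in I_g}t_i(g)\geq\Big(\frac{(1+o(1))\,g}{2\pi e}\Big)^g.
$$
\end{thm}

\begin{proof}
By Theorem~\ref{th:cgp}, one has $t_i(g)=b_k(g)$ with $k=i-3g+3$. The degrees $i\leq(3+\frac1{60})g$ correspond to $k\leq g/60+3$. They contribute at most $(g/19)^g$ by Theorem~\ref{th:small}(b).

For the degrees $i\geq(4-\frac1{19})g$, one has $g-k-1\leq g/19-4$. Recall that $b_k(g)=0$ for $k>g-3$. By Corollary~\ref{c:large}, these degrees contribute at most
$$
\sum_{1\leq j\leq g/19-4}j^g\leq\int_0^{g/19}x^g\,dx\leq\Big(\frac g{19}\Big)^g.
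$$
This proves the first statement.

For even $g$, the sum of all the $t_i(g)$ is at least the absolute value of the Euler characteristic, which is given by~\eqref{eq:euler}. The second statement follows because $2\pi e/19<0.899$. The third one follows from the second one and from~\eqref{eq:euler}, since $I_g$ has fewer than $g$ elements.
\end{proof}

\appendix

\section{The homology of the poset of rooted cores}\label{s:app}

We prove Proposition~\ref{p:spherical} by deletion and contraction. For the induction, we need to consider graphs which may be disconnected and which have no restriction on their valences.

Let $K$ be such a graph, with a distinguished vertex $\rho$. The \textit{root component} of $K$ is the component of $\rho$. We denote by $\Delta(K)$ the simplicial complex formed by the subsets $S\subset E(K)$ such that the root component of $K\setminus S$ has positive genus. In its augmented chain complex, the empty face has degree $-1$. If the root component of $K$ is a tree, then $\Delta(K)$ has no face at all and this chain complex is zero.

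\begin{lmm}\label{l:delcon}
If the root component of $K$ has genus $r$, then $\widetilde H_j(\Delta(K))=0$ for $j\neq r-2$.
\end{lmm}

\begin{proof}
We induct on the number of edges, and we may assume that $r\geq1$. An edge outside the root component is a cone point of $\Delta(K)$, in which case the complex is acyclic. So we assume that all edges lie in the root component, and we choose an edge $e$ incident to $\rho$. The link of $e$ is $\Delta(K\setminus e)$. If $D$ denotes the subcomplex of faces which do not contain $e$, then one has an exact sequence
$$
0\longrightarrow\widetilde C_*(D)\longrightarrow\widetilde C_*\big(\Delta(K)\big)\longrightarrow\widetilde C_{*-1}\big(\Delta(K\setminus e)\big)\longrightarrow0.
$$

Suppose that $e$ is a loop. If it is the only edge, then $r=1$ and $\Delta(K)=\{\emptyset\}$, as required. Otherwise, $D$ is the full simplex on a non-empty set and is acyclic. The root component of $K\setminus e$ has genus $r-1$, so the third term has homology in degree $r-2$ only.

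Suppose that $e$ is not a loop. Then $D=\Delta(K/e)$ has homology in degree $r-2$ only. If $e$ is not a bridge, then the root component of $K\setminus e$ has genus $r-1$ and we conclude as before. If $e$ is a bridge and there is an edge on its far side, then that edge is a cone point of $\Delta(K\setminus e)$, so the third term is acyclic. If $e$ is a bridge and there is no edge on its far side, then $e$ is a cone point of $\Delta(K)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:spherical}]
Let $K\in\calK_r$ and let $\rho$ be the vertex carrying $\ell$. To a non-empty face $S$ of $\Delta(K)$, we associate the largest rooted core $f(S)$ contained in $K\setminus S$. To a rooted core $H\neq K$, we associate the non-empty face $f'(H)=E(K)\setminus E(H)$. The maps $f$ and $f'$ reverse the order, and one has $ff'(H)=H$ and $S\subset f'f(S)$. Hence they induce inverse homotopy equivalences between $P(K)^\circ$ and the poset of non-empty faces of $\Delta(K)$. The first statement now follows from Lemma~\ref{l:delcon}. The dimension of $W(K)$ is at most the number of faces of $\Delta(K)$, which is at most $2^{3r-2}$.
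\end{proof}

\end{document}
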